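\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rsw}{One-arm estimate}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{A short proof of the two-point Cardy--Schramm formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khristoforov, Skopenkov, and Smirnov found a common generalization of Cardy's and Schramm's formulae for critical site percolation on the triangular lattice. We give a simpler proof. We show that their observable records which of two given points the percolation interface cuts off first. Its continuity then follows directly from the one-arm estimate, and the maximum principle identifies its limit.
\end{abstract}

\section{Introduction}

Percolation is a basic model of a random medium, and in two dimensions several of its scaling limits are known exactly. We deal with critical site percolation on the triangular lattice, that is, with a honeycomb whose cells are colored blue or yellow by independent tosses of a fair coin.

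Two of these limits are classical. Cardy \cite{Cardy} predicted the probability of a crossing between two boundary arcs, and Smirnov \cite{Smirnov} proved the prediction using a discrete analytic observable. Schramm \cite{Schramm} used SLE(6) to find the probability that the interface between the colors passes on a given side of a point. Khristoforov and Smirnov \cite{KS} recast the proof of Cardy's formula in terms of loop configurations. Building on this, Khristoforov, Skopenkov, and Smirnov \cite{KSS} obtained a two-point formula containing both results (Theorem~\ref{th-main}). Theirs is the only earlier proof of it known to us.

Their observable $F(u,v)$ is an average over a set of loop configurations that changes with $u$ and $v$, so its values at nearby points are hard to compare. The comparison \cite[Lemmas~3.7 and~3.8]{KSS} takes a pairing of configurations, two successive injections, and a lower bound for an inradius. One more bijection relates $F$ to the probabilities in the formula.

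In this paper all the values of $F$ are read off from one interface: $F(u,v)$ records \emph{which of the points $u,v$ is cut off first}. A single involution (Lemma~\ref{l-switching}) proves this and replaces all the constructions just listed. Indeed, the imaginary part of $F$ now gives the required probabilities by definition, and a small move of $u$ changes nothing unless the interface comes close to $u$. The passage to the limit also becomes shorter. It needs no estimates near the ends of the interface, no interpolation, and no argument principle. The only result on percolation that we quote is the Russo--Seymour--Welsh estimate; in particular, Cardy's formula is not assumed.

Several ingredients are borrowed. The observable, its boundary values, and the use of its antisymmetry are from \cite{KSS}. The proof of discrete analyticity is the grouping into triples from \cite{KS,KSS}, and the compactness scheme goes back to \cite{Smirnov}. The coupling behind Lemma~\ref{l-switching} is mentioned in passing in \cite[\S1.3]{KS}, and the last case in its proof is \cite[Lemma~3.1]{KSS}. For SLE, with one of the two points on the boundary, the order of swallowing was related to a conformal mapping onto a triangle by Dub\'edat \cite[Proposition~1]{Dubedat}. Finally, raising a function to a power to straighten its boundary conditions is a familiar device; cf.~\cite{Smirnov-Ising}.

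\textbf{Organization of the paper.}
The formula is recalled in \S\ref{sec-statement}. The observable and its properties are presented in \S\ref{sec-preliminaries}, and \S\ref{sec-proofs} contains the proofs. One lemma of plane topology is left to Appendix~\ref{sec-technical}.

\section{Statement}\label{sec-statement}

Let $\Omega\subset\mathbb C$ be the interior of a Jordan curve. Tile the plane by closed regular hexagons of side $\delta$. Take the union of the hexagons contained in $\Omega$, and let $\Omega^\delta$ be its connected component of largest area. It is bounded by a simple closed broken line, because $\Omega$ has no holes and hexagons that touch share a side. By a \emph{midpoint} we mean the midpoint of a side of a hexagon of $\Omega^\delta$. For $x\in\overline\Omega$ let $x^\delta$ be a midpoint nearest to $x$. Ties are broken arbitrarily.

Fix distinct $a,b\in\partial\Omega$, so that $a^\delta,b^\delta\in\partial\Omega^\delta$, and put $K:=\overline\Omega-\{a,b\}$. Call the clockwise arc of $\partial\Omega$ from $a$ to $b$ the \emph{left arc} and the counterclockwise one the \emph{right arc}, and likewise for $\partial\Omega^\delta$. Color the hexagons of $\Omega^\delta$ blue or yellow, independently and with equal probabilities. Declare the outer side of the left arc blue and the outer side of the right arc yellow. The \emph{interface} $\gamma$ is the simple broken line that runs from $a^\delta$ to $b^\delta$ along the sides of the hexagons, with blue on its left and yellow on its right.

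Remove $\gamma$ from the union of all sides of the hexagons of $\Omega^\delta$. Let $P_{\rm left}(u^\delta,v^\delta)$ be the probability that $u^\delta$ and $v^\delta$ lie in one component of what remains and that this component is to the left of $\gamma$. Define $P_{\rm right}(u^\delta,v^\delta)$ in the same way.

Let $\psi$ map $\Omega$ conformally onto the upper half-plane, with $\psi(a)=0$ and $\psi(b)=\infty$. Let $g$ map the plane slit along $(-\infty;-1]$ and $[1;+\infty)$ conformally onto the rhombus with vertices $\pm1,\pm i\sqrt3$, fixing $0$ and $\pm1$. By symmetry, $g(-\bar z)=-\overline{g(z)}$, and $g$ maps the upper and lower half-planes onto the two equilateral triangles forming the rhombus. For $u,v\in K$ set
\[
G(u,v):=g\left(\frac{\psi(u)+\overline{\psi(v)}}{\psi(u)-\overline{\psi(v)}}\right).
\]
When $u,v$ are both on the left arc or both on the right arc, the fraction lies on a slit or equals $\infty$. Then we take the boundary value of $g$ from above or from below, respectively.

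\begin{theorem}[{\cite[Theorem~2.1]{KSS}}]\label{th-main}
For all $u,v\in K$, possibly equal,
\[
P_{\rm left}(u^\delta,v^\delta)-P_{\rm right}(u^\delta,v^\delta)\to\frac1{\sqrt3}\,\mathrm{Im}\,G(u,v)
\qquad\text{as }\delta\searrow0.
\]
\end{theorem}

\begin{remark*}
In \cite{KSS} the theorem is proved for a $C^1$ boundary, and an extension to more general domains is indicated. Smoothness plays no role below. The cases $u,v\in\partial\Omega$ and $u=v$ yield Cardy's and Schramm's formulae; see \cite[Corollaries~2.3 and~2.4]{KSS}.
\end{remark*}

\section{Preliminaries}\label{sec-preliminaries}

Let $\Gamma$ be the graph whose \emph{nodes} are the midpoints and the vertices of the hexagons of $\Omega^\delta$, and whose edges are the half-sides. Midpoints have degree $2$, and vertices have degree at most $3$. A \emph{path} is a simple path in $\Gamma$, and $\Gamma-\sigma$ is the graph left after deleting the nodes of a path $\sigma$. As long as $\delta$ is fixed, we write $a,b$ for $a^\delta,b^\delta$, and the letters $u,v,w$ denote midpoints other than $a,b$.

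Let $a=\gamma_0,\gamma_1,\dots,\gamma_n=b$ be the nodes of the interface. The \emph{cut-off time} $T(u)$ is the least $t$ such that every path from $u$ to $b$ meets $\{\gamma_0,\dots,\gamma_t\}$. If $u=\gamma_t$, then $T(u)=t$. If $u\notin\gamma$, then $T(u)$ is the last $t$ such that $\gamma_t$ is adjacent to the component of $u$ in $\Gamma-\gamma$. Each node of $\gamma$ has at most one edge outside $\gamma$, and none if it is a midpoint other than $a,b$. Hence for $u\ne v$ we have $T(u)=T(v)$ exactly when $u,v$ lie in one component of $\Gamma-\gamma$. We can therefore define the \emph{observable} by
\[
F(u,v):=\mathbb E\,X(u,v),\qquad
X(u,v):=\begin{cases}
-1,&\text{if }T(u)<T(v);\\
+1,&\text{if }T(u)>T(v);\\
+i\sqrt3,&\text{if $u,v$ are in one component, left of }\gamma;\\
-i\sqrt3,&\text{if $u,v$ are in one component, right of }\gamma;\\
0,&\text{if }u=v\in\gamma.
\end{cases}
\]
Three properties are immediate:
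\begin{gather}
\mathrm{Im}\,F(u,v)=\sqrt3\,\bigl(P_{\rm left}(u,v)-P_{\rm right}(u,v)\bigr);\label{eq-im}\\
F(v,u)=-\overline{F(u,v)};\label{eq-antisymmetry}\\
X(u,v)=X(w,v)\quad\text{for all $v$, if $\gamma$ misses some path from $u$ to $w$.}\label{eq-local}
\end{gather}
By \eqref{eq-im}, Theorem~\ref{th-main} is the imaginary part of the following statement.

\begin{theorem}[Limit of the observable]\label{th-limit}
For all $u,v\in K$ we have $F(u^\delta,v^\delta)\to G(u,v)$ as $\delta\searrow0$.
\end{theorem}

For a set $S$ of nodes, let $W(S)$ be the family of edge sets whose nodes of odd degree are exactly those in $S$. If $S$ consists of midpoints, then each member of $W(S)$ is a disjoint union of loops and of paths pairing up the points of $S$. Write $\oplus$ for the symmetric difference.

We identify a coloring with the set $\omega\in W(a,b)$ of half-sides separating different colors; the path in $\omega$ is $\gamma$. This identification is a bijection onto $W(a,b)$. Indeed, $\omega\oplus(\text{left arc})$ is the boundary of the blue part of $\Omega^\delta$, and each member of $W(\emptyset)$ bounds exactly one union of hexagons.

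For $u\ne v$ and $\xi\in W(a,b,u,v)$ put
\[
Y(\xi):=\begin{cases}
-1,&\text{if the two paths of $\xi$ are $au$ and $bv$;}\\
+1,&\text{if they are $av$ and $bu$;}\\
+i\sqrt3,&\text{if they are $ab$ and $uv$, with $uv$ to the left of $ab$;}\\
-i\sqrt3,&\text{if they are $ab$ and $uv$, with $uv$ to the right of $ab$.}
\end{cases}
\]

\begin{lemma}[Switching]\label{l-switching}
For $u\ne v$, the value $F(u,v)$ is the average of $Y$ over $W(a,b,u,v)$.
\end{lemma}

\begin{remark*}
This average is the observable of \cite{KSS}. So Theorem~\ref{th-limit} also proves \cite[Theorem~3.2]{KSS}, and it shows that $\mathrm{Re}\,G$ is the limit of $P(T(u)>T(v))-P(T(u)<T(v))$.
\end{remark*}

\begin{lemma}[Discrete analyticity]\label{l-analytic}
Let a vertex $z$ be adjacent to three midpoints $p_1,p_2,p_3$, none of which is $a$, $b$, or $v$. Then $\sum_j(p_j-z)F(p_j,v)=0$.
\end{lemma}

\begin{lemma}[Boundary values]\label{l-boundary}
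Let $u\ne v$ lie on $\partial\Omega^\delta$. Put $c:=i\sqrt3$ if $v$ is on the left arc, and $c:=-i\sqrt3$ otherwise. The points $a,b,v$ divide $\partial\Omega^\delta$ into arcs $ab$, $bv$, $va$. For $u$ on these arcs, $F(u,v)$ belongs to the segments $[-1;1]$, $[1;c]$, $[c;-1]$, respectively.
\end{lemma}

\begin{lemma}[Equicontinuity]\label{l-continuity}
For every $x\in K$ and $\varepsilon>0$ there is $\rho>0$ such that $|F(u,v)-F(w,v)|<\varepsilon$ for all $\delta<\rho$, all $u,w$ within distance $\rho$ of $x$, and all $v$.
\end{lemma}

\begin{lemma}[Convergence of the polygons]\label{l-geometry}
The following hold as $\delta\searrow0$.
\begin{enumerate}
\item There are orientation-preserving homeomorphisms $h_\delta\colon\partial\Omega\to\partial\Omega^\delta$ such that $h_\delta(x)\to x$ uniformly. In particular, the left and right arcs converge, and boundary midpoints with distinct limits eventually have the cyclic order of their limits.
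\item Each compact subset of $\Omega$ eventually lies in $\Omega^\delta$, and $x^\delta\to x$ for each $x\in\overline\Omega$.
\item Two midpoints whose distance tends to $0$ can be joined by a path whose diameter tends to $0$.
\end{enumerate}
\end{lemma}

We quote the following standard consequence of the Russo--Seymour--Welsh theory \cite{Russo,SW}; cf.~\cite[Proposition~8]{KS}.

\begin{rsw}
There are $C,\eta>0$ with the following property. Color all hexagons of the plane independently with equal probabilities, and let $\delta\le r<R$. The probability that some connected union of yellow hexagons meets both circles of radii $r$ and $R$ about a given point is at most $C(r/R)^\eta$.
\end{rsw}

\section{Proofs}\label{sec-proofs}

\begin{proof}[Proof of Lemma~\ref{l-switching}]
Call a path $\sigma$ starting at $a$ a \emph{stem} if the nodes $b,u,v$ lie in one component of $\Gamma-\sigma^-$ but not in one component of $\Gamma-\sigma$. Here $\sigma^-$ is $\sigma$ without its last node, and a deleted node lies in no component. For each stem fix a path $\pi_\sigma$ from $u$ to $v$, in $\Gamma-\sigma$ if possible and in $\Gamma-\sigma^-$ otherwise. It has no common edge with $\sigma$.

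Each $\xi$ in $W(a,b)$ or $W(a,b,u,v)$ contains exactly one stem $\sigma$, because its path from $a$ ends at one of $b,u,v$. The set $\xi^*:=\xi\oplus\pi_\sigma$ contains the same stem. So $\xi\mapsto\xi^*$ is an involution exchanging $W(a,b)$ and $W(a,b,u,v)$. It remains to check that $X(u,v)=Y(\omega^*)$ for each coloring $\omega$. The stem of $\omega$ is $\gamma_0\dots\gamma_t$ with $t=\min\{T(u),T(v)\}$.

If $T(u)<T(v)$, then $b$ and $v$ are the only two of $b,u,v$ connected in $\Gamma-\sigma$. The path of $\omega^*$ that does not start at $a$ avoids $\sigma$, so it is $bv$, and $Y(\omega^*)=-1$. Likewise, $T(u)>T(v)$ gives $Y(\omega^*)=+1$.

If $T(u)=T(v)$, then the component of $\Gamma-\gamma$ containing $u,v$ is not adjacent to $\gamma_{t+1},\dots,\gamma_n$. It is thus a component of $\Gamma-\sigma$, and it contains $\pi_\sigma$. Hence $\gamma$ is still a path of $\omega^*$, and again $Y(\omega^*)=X(u,v)$.
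\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-analytic}]
(After \cite{KS,KSS}.) The map $\xi\mapsto\xi\oplus zp_j$ is a bijection from $W(a,b,z,v)$ to $W(a,b,p_j,v)$. By Lemma~\ref{l-switching}, it suffices to show that $\sum_j(p_j-z)y_j=0$ for each $\xi\in W(a,b,z,v)$, where $y_j:=Y(\xi\oplus zp_j)$. Since $\sum_j(p_j-z)=\sum_j(p_j-z)^2=0$, this holds as soon as $y_j=\alpha+\beta(p_j-z)$ for some $\alpha,\beta\in\mathbb C$.

If $\xi$ joins two of $a,b,v$ by a path avoiding $z$, then this path is a component of each $\xi\oplus zp_j$ and determines $y_j$. So $y_1=y_2=y_3$. Otherwise $\xi$ contains three paths from $z$ to $a,b,v$, disjoint except at $z$. Number the midpoints so that these paths pass through $p_1,p_2,p_3$, respectively. Then $(y_1,y_2,y_3)=(-1,1,\pm i\sqrt3)$, with the plus sign exactly when $p_1,p_2,p_3$ go counterclockwise. So the equilateral triangles $y_1y_2y_3$ and $p_1p_2p_3$ have the same orientation, and $\alpha,\beta$ exist.
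\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-boundary}]
The side of a path $ab$ on which $v$ lies is dictated by its arc, so $Y\in\{-1,1,c\}$. Two disjoint paths in $\Omega^\delta$ cannot have interlacing ends on the boundary. For $u$ on $ab$, $bv$, $va$ this excludes the values $c$, $-1$, $1$, respectively. Now apply Lemma~\ref{l-switching}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-continuity}]
One of the two closed arcs of $\partial\Omega$ avoids $x$, say the right one. By Lemma~\ref{l-geometry}(1), there is $R>0$ such that for small $\delta$ the closed disk of radius $R$ about $x$ misses the right arc of $\partial\Omega^\delta$, and in particular misses $a^\delta$. Choose $r<R$ with $2\sqrt3\,C(r/R)^\eta<\varepsilon$. For small $\rho<r$, Lemma~\ref{l-geometry}(3) joins $u$ to $w$ by a path within distance $r$ of $x$.

If $X(u,v)\ne X(w,v)$, then by \eqref{eq-local} a piece of $\gamma$ crosses the annulus of radii $r$ and $R$ about $x$. The hexagons bordering this piece on the right belong to $\Omega^\delta$, are yellow, and have connected union. This has probability at most $C(r/R)^\eta$. Since $|X|\le\sqrt3$, the lemma follows.
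\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-limit}]
Step 1: a subsequential limit. From now on $u,v$ are points of $K$. The observable is bounded, and by \eqref{eq-antisymmetry} Lemma~\ref{l-continuity} applies to both of its variables. So by the Arzel\`a--Ascoli diagonal argument, each sequence $\delta\searrow0$ has a subsequence along which
\[
F(u_\delta,v_\delta)\to f(u,v)\qquad\text{for all midpoints }u_\delta\to u\in K,\quad v_\delta\to v\in K,
\]
where $f$ is bounded and continuous on $K\times K$. Such convergence is uniform on compact sets. We may assume that the directions of the lattice converge too. It suffices to prove that $f=G$.

Step 2: analyticity of $f(\cdot,v)$. The centers of the hexagons form a triangular lattice. Let $\Pi\subset\Omega$ be a closed parallelogram with sides in two fixed limiting directions of this lattice. Approximate it by parallelograms $\Pi^\delta$ made of lattice triangles. For the triangle centered at $z$, the side with midpoint $p_j$, directed counterclockwise, is the vector $2\sqrt3\,i(p_j-z)$. So Lemma~\ref{l-analytic} says that the midpoint Riemann sum for the integral of $F(\cdot,v^\delta)$ around the triangle vanishes. The exceptions are at most two triangles containing $v^\delta$, and for them the sum is $O(\delta)$.

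Add up over all triangles of $\Pi^\delta$. The inner sides cancel, and in the limit $\oint_{\partial\Pi}f(u,v)\,du=0$. As in Morera's theorem, $f(\cdot,v)$ locally has a primitive and is therefore analytic in $\Omega$.

Step 3: the function $G$. Let $\zeta$ be the fraction in the definition of $G$. If $v\in\Omega$, then $\psi(u)/\overline{\psi(v)}\notin[0;+\infty]$ for $u\in K$, so $\zeta$ is finite and avoids the slits. If $v$ is on the left or right arc, then $u\mapsto\zeta$ maps $\Omega$ conformally onto the upper or lower half-plane, respectively, taking $a,b,v$ to $-1,1,\infty$. In this case $G(\cdot,v)$ maps the arcs $ab$, $bv$, $va$ onto the three segments of Lemma~\ref{l-boundary}. In all cases $G(\cdot,v)$ is bounded, analytic in $\Omega$, and continuous on $K$. Interchanging $u$ and $v$ replaces $\zeta$ by $-\bar\zeta$, so $G$ satisfies \eqref{eq-antisymmetry}, as does $f$.

Step 4: vanishing of $D:=f-G$. We use the maximum principle in this form: a bounded harmonic function in $\Omega$ that tends to $0$ at all but finitely many boundary points is zero.

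First let $v\in\partial\Omega\cap K$. By Lemmas~\ref{l-boundary} and~\ref{l-geometry}(1), for $u$ on each of the open arcs $ab$, $bv$, $va$ the values $f(u,v)$ and $G(u,v)$ lie on the same side of the triangle with vertices $-1,1,c$. The three sides are parallel to the three cube roots of unity. Hence $D(u,v)^3$ is real on these arcs. By the maximum principle $\mathrm{Im}\,D(\cdot,v)^3=0$ in $\Omega$, so $D(\cdot,v)$ is constant. This constant is parallel to all three sides, so it is $0$.

Now let $v\in\Omega$. For $u\in\partial\Omega\cap K$ we get $D(u,v)=-\overline{D(v,u)}=0$ from the previous case. By the maximum principle again, $D(\cdot,v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Take imaginary parts in Theorem~\ref{th-limit} and use \eqref{eq-im}.
\end{proof}

\appendix

\section{Proof of the topological lemma}\label{sec-technical}

\begin{proof}[Proof of Lemma~\ref{l-geometry}]
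We use a standard property of a Jordan curve: two close points cut off an arc of small diameter, uniformly in the points.

Property 1. List the midpoints on $\partial\Omega^\delta$ counterclockwise as $m_1,\dots,m_N$. A hexagon outside $\Omega^\delta$ and adjacent to it is not contained in $\Omega$; mark in each such hexagon a point outside $\Omega$. From $m_j$ go straight towards the marked point of the adjacent outer hexagon, and stop at the first point $x_j$ of $\partial\Omega$. The segments $m_jx_j$ cross the ring between $\partial\Omega^\delta$ and $\partial\Omega$, and they can meet only at their ends on $\partial\Omega$. So $x_1,\dots,x_N$ follow counterclockwise too. After moving coinciding ones slightly apart, we have $|x_j-m_j|<3\delta$ and $|x_j-x_{j+1}|<7\delta$.

Thus either the arc $x_jx_{j+1}$ or its complementary arc is small. The latter contains all the $x_k$, so its diameter is at least $\mathrm{diam}\,\Omega^\delta-O(\delta)$. This is bounded away from $0$, because the area of $\Omega^\delta$ is at least that of a fixed small disk in $\Omega$. Hence all arcs $x_jx_{j+1}$ are uniformly small. Let $h_\delta$ map each of them homeomorphically onto the arc $m_jm_{j+1}$.

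Property 2. By property~1, for small $\delta$ the curves $\partial\Omega^\delta$ and $\partial\Omega$ have the same winding number around every point of a given compact subset of $\Omega$. This gives the first claim, and the second one follows.

Property 3. Join the two midpoints by a segment. If it meets $\partial\Omega^\delta$, let $y,y'$ be the first and the last common point. The points $h_\delta^{-1}(y),h_\delta^{-1}(y')$ are close, so they cut off a small arc of $\partial\Omega$. Replace the segment $yy'$ by the image of this arc under $h_\delta$. We get a curve of small diameter in $\Omega^\delta$. The sides of the hexagons of $\Omega^\delta$ that meet it contain the required path.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cardy}
J.~L.~Cardy, Critical percolation in finite geometries, \emph{J. Phys. A} 25 (1992), L201--L206.

\bibitem{Dubedat}
J.~Dub\'edat, SLE and triangles, \emph{Electron. Comm. Probab.} 8 (2003), 28--42.

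\bibitem{KSS}
M.~Khristoforov, M.~Skopenkov, S.~Smirnov, A generalization of Cardy's and Schramm's formulae, arXiv:2305.12368 (2023).

\bibitem{KS}
M.~Khristoforov, S.~Smirnov, Percolation and $O(1)$ loop model, arXiv:2111.15612 (2021).

\bibitem{Russo}
L.~Russo, A note on percolation, \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978), 39--48.

\bibitem{Schramm}
O.~Schramm, A percolation formula, \emph{Electron. Comm. Probab.} 6 (2001), 115--120.

\bibitem{SW}
P.~D.~Seymour, D.~J.~A.~Welsh, Percolation probabilities on the square lattice, \emph{Ann. Discrete Math.} 3 (1978), 227--245.

\bibitem{Smirnov}
S.~Smirnov, Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 239--244.

\bibitem{Smirnov-Ising}
S.~Smirnov, Conformal invariance in random cluster models.~I. Holomorphic fermions in the Ising model, \emph{Ann. of Math. (2)} 172 (2010), 1435--1467.

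\end{thebibliography}

\end{document}
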